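\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\def\AA{{\mathbb{A}}}
\def\PP{{\mathbb{P}}}
\def\QQ{{\mathbb{Q}}}
\def\GG{{\mathbb{G}}}
\newcommand{\oo}{{\mathcal{O}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cI}{{\mathcal{I}}}
\newcommand{\R}{{\mathcal{R}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\m}{{\mathfrak{m}}}
\newcommand{\n}{{\mathfrak{n}}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Non-vanishing of higher direct images]{On non-vanishing of higher direct images for resolutions of hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
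In characteristic zero, a resolution $\varphi:X\to Y$ of an isolated Cohen-Macaulay singularity of dimension $N$ satisfies $R^i\varphi_*\oo_X=0$ for $0<i<N-1$. In positive characteristic this is known for $i=1$. We show that it fails for every other $i$. For every prime $p$ and every $N\geq3$, we give an isolated hypersurface singularity of characteristic $p$ whose resolutions have $R^i\varphi_*\oo_X\neq0$ for all $2\leq i\leq N-1$ and violate Grauert-Riemenschneider vanishing in every possible degree. We also determine, in any characteristic, all possible lengths of the higher direct images for normal Cohen-Macaulay blow-ups of a smooth point.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $(Y,0)$ be a normal isolated singularity of dimension $N\geq3$ over an algebraically closed field $k$. Let $\varphi:X\to Y$ be a resolution, by which we mean a projective birational morphism from a smooth variety. If $\cha k=0$, we have the Grauert-Riemenschneider (GR) vanishing $R^j\varphi_*\omega_X=0$ for $j>0$. It follows by duality that $Y$ is Cohen-Macaulay (CM) exactly when
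\begin{equation}\label{criterion}
R^i\varphi_*\oo_X=0\quad\mbox{for all }0<i<N-1.
\end{equation}

In positive characteristic, resolutions are not known to exist in general, and Kov\'acs \cite{kov} proposed using normal CM models in their place. An example of Ma \cite[Example 3.2]{iy} shows that these models do not detect rational singularities. Ishii and Yoshida \cite{iy} then asked whether they detect the CM property.

\vskip.3truecm
\noindent
{\bf Question.} Suppose that $Y$ is CM at $0$. Let $\varphi:X\to Y$ be proper and birational, with $X$ normal and CM, and suppose that the sheaves $R^i\varphi_*\oo_X$ $(i>0)$ are supported at $0$. Does (\ref{criterion}) follow?
\vskip.3truecm

They proved that $R^1\varphi_*\oo_X=0$ whenever $X$ is normal and $Y$ is $S_3$ and pseudo-rational in codimension two (\cite[Theorem 1.3]{iy}; see also Lodh \cite{lodh}). They also constructed examples over $\mathbb C$ with $Y$ smooth and $R^2\varphi_*\oo_X\neq0$.

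In those examples the cohomology comes from the singularities of $X$, and it disappears when $X$ is resolved. So they leave open the problem behind the Question. Does (\ref{criterion}) hold for CM singularities in positive characteristic when $X$ is an actual resolution? If it did, one could hope to repair the Question by choosing a better class of models. Our main theorem shows that it does not, even for hypersurfaces, and that the vanishing of $R^1$ is the only part which survives.

\begin{thm}\label{main}
Let $\cha k=p>0$, $N\geq3$ and $n\geq1$. Take $c_1,\ldots,c_{N-1}\in k$ such that no non-empty subfamily has sum zero, and take an integer $\ell>npN(N-1)$ prime to $p$. For every sufficiently large integer $M$ prime to $p$, the hypersurface
$$Y:\quad z^\ell=w\prod_{i=1}^{N-1}(w-y_i^p)+\sum_{i=1}^{N-1}c_iy_i^M$$
in $\AA^{N+1}_k$ is singular only at the origin and admits a resolution. Every resolution $\varphi:X\to Y$ satisfies
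$$\begin{array}{ll}
\dim_kR^i\varphi_*\oo_X\geq n&\mbox{for all }\ 2\leq i\leq N-1,\\[3pt]
\dim_kR^j\varphi_*\omega_X\geq n&\mbox{for all }\ 1\leq j\leq N-2.
\end{array}$$
\end{thm}

Neither range can be enlarged. Indeed, $R^1\varphi_*\oo_X=0$ by the theorem quoted above, $R^{N-1}\varphi_*\omega_X=0$ for every resolution \cite[Proposition 3.1]{bkr}, and the fibers of $\varphi$ have dimension less than $N$. The multiplicity of $Y$ is $N$ for every $p$. Hence (\ref{criterion}) cannot be restored by taking $p$ large relative to the dimension and the multiplicity.

The cohomology also persists on all higher models.

\begin{cor}\label{higher}
Let $\varphi:X\to Y$ be as in Theorem \ref{main}, and let $\psi:X'\to X$ be a proper birational morphism from a normal variety. Then $R^i(\varphi\circ\psi)_*\oo_{X'}\neq0$ for all $2\leq i\leq N-1$. In particular, for $N\geq4$, no cofinal class of normal birational models of $Y$ satisfies $(\ref{criterion})$.
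\end{cor}

There is a consequence for the Rees algebra $\R(I)$ and the associated graded ring $G(I)$ of an ideal $I$. Let $R$ be a CM local ring of a variety of characteristic zero. If $\proj\R(I)$ is regular, then $G(I^a)$ is CM for $a\gg0$, by Sancho de Salas \cite{sds}. In any characteristic one has $\depth\R(I^a)\geq3$ for $a\gg0$ if $\dim R\geq3$, by \cite[Lemma 2.2]{iy}. This bound turns out to be optimal in every dimension $N\geq 4$.

\begin{cor}\label{rees}
Let $Y$ be as in Theorem \ref{main} with $N\geq4$, and let $I\subset\oo_{Y,0}$ be any non-zero ideal whose blow-up is regular. Then
$$\depth\R(I)\leq3\quad\mbox{and}\quad\depth G(I)\leq2.$$
\end{cor}

Our second theorem concerns the Question for smooth $Y$. It shows that the vanishing of $R^1$ is the only restriction on the lengths of the higher direct images in degrees less than $N$.

\begin{thm}\label{regular}
Let $0$ be a closed point of a smooth variety $Y$ of dimension $N\geq3$ over $k$, in any characteristic. For any integers $n_2,\ldots,n_{N-1}\geq0$, there are a normal CM variety $X$ and a projective birational morphism $\varphi:X\to Y$, which is an isomorphism over $Y\setminus\{0\}$, such that
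$$R^i\varphi_*\oo_X\simeq(\oo_{Y,0}/\m_0)^{\oplus n_i}\quad\mbox{for all }\ 2\leq i\leq N-1.$$
\end{thm}

\begin{rem}
The usual counterexamples to GR vanishing are cones over varieties violating Kodaira vanishing \cite{hk} and wild quotient singularities \cite{tot,bbk}. They are not CM, as is pointed out in \cite{bkr} and \cite[Remark 2.5]{ish}. The closest earlier result we know is \cite[Example 5.1]{lvc}, a counterexample to Lipman's vanishing conjecture for $H^1$ on a four-dimensional regular local ring. Passing to a generic element of the ideal, as in \cite[Section 2]{ish}, turns it into a hypersurface threefold with $R^1\varphi_*\omega_X\neq0$. So the failure of GR vanishing for $N=3$ should be credited to that paper. However, the degree $j=1$ is dual to $i=N-1$, which lies outside the range of (\ref{criterion}). To contradict (\ref{criterion}) one needs $j\geq2$, and for $R^2\varphi_*\oo_X$ one needs the extreme degree $j=N-2$.

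Tangent curves special to characteristic $p$ were used by Cascini and Tanaka \cite{ct} and by Bernasconi \cite{ber} to contradict Kawamata-Viehweg vanishing on rational surfaces. Our divisors $w=y_i^p$ are in the same spirit. The proof of Theorem \ref{regular} starts from a construction of Cutkosky \cite[Section 3]{cut}, as Ma's example does.

The singularities in Theorem \ref{main} are not log canonical. We do not settle the question, discussed in \cite{bkr}, of GR vanishing for strongly $F$-regular singularities.
\end{rem}

Section 2 contains the proofs of Theorem \ref{main} and its corollaries. Theorem \ref{regular} is proved in Section 3.

\section{Non-vanishing for resolutions}
\noindent
Throughout this section $\cha k=p>0$. For a $\QQ$-divisor $D$ we write $\oo(D)$ for $\oo(\lfloor D\rfloor)$. We identify a prime divisor with its valuation $v$. By an {\it snc pair} we mean a smooth variety together with a simple normal crossing divisor.

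We use two known results.
\begin{enumerate}
\item[(A)] (Duality, \cite[p.~188]{lip}.) Let $(R,\n)$ be a normal local domain of dimension $r$, essentially of finite type over $k$. Let $T\to\spec R$ be projective and birational with $T$ regular, and let $E$ be the closed fiber. For an invertible sheaf $\cL$ on $T$, the module $H^i_E(T,\cL)$ is the Matlis dual of $H^{r-i}(T,\omega_T\otimes\cL^{-1})$, functorially in $\cL$.
\item[(B)] (Chatzistamatiou-R\"ulling, \cite[Theorem 1]{cr}.) Up to isomorphism, the sheaves $R^i\varphi_*\oo_X$ and $R^i\varphi_*\omega_X$ do not depend on the resolution $\varphi:X\to Y$ of a $k$-variety $Y$. In particular, for $i>0$ they vanish on the smooth locus of $Y$.
\end{enumerate}

The equation of $Y$ has the form $z^\ell=g+h$, where $g$ defines a union of mutually tangent smooth divisors. We first find local cohomology classes for fractional multiples of $\dv g$. Then we show that they survive the perturbation by $h$, which makes the singularity isolated.

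The classes have a simple origin. On the divisor $w=y_i^p$, the function $w^{1/p}$ agrees with the regular function $y_i$, and the differences of these local approximations form a cocycle.

\begin{lem}\label{class}
Let $(R,\n)$ be a regular local ring of dimension $r\geq3$, essentially of finite type over $k$, with regular system of parameters $w,y_1,\ldots,y_{r-1}$. Put $y_r=0$ and $g_i=w-y_i^p$ for $1\leq i\leq r$, and let $g$ be a unit multiple of $g_1\cdots g_r$. Let $T\to\spec R$ be projective and birational, with $T$ regular and every $(g_i,g_j)\oo_T$ invertible. Let $E$ be the closed fiber and $G=\dv_Tg$. If $\tau,\tau'$ are rational numbers with
$$\frac1{pr}<\tau\leq\tau'\leq\frac1{p(r-1)},$$
then the natural map $H^2_E(T,\oo(-\tau'G))\to H^2_E(T,\oo(-\tau G))$ is not zero.
\end{lem}

\begin{proof}
It is enough to prove the assertion after decreasing $\tau$ slightly. So we assume that $\tau=a/q$, where $a$ is an integer and $q>1$ is a power of $p$.

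Let $K$ be the fraction field of $R$ and put $\zeta=w^{1/p}$. Each valuation $v$ of $K$ extends uniquely to $K(\zeta)$, and $v(\zeta-y_i)=v(g_i)/p$.

In every local ring of $T$, the $g_i$ are totally ordered by divisibility. Hence $T$ is covered by the open sets $T_i$ on which $g_i/g_j$ is regular for all $j$. Let $v$ be a prime divisor of $T_i\setminus E$. The ideal $(g_1,\ldots,g_r)$ is $\n$-primary, so $v(g_j)=0$ for some $j$. Therefore $v(g)\leq(r-1)v(g_i)$, and so
\begin{equation}\label{approx}
v(\zeta-y_i)\geq\tau'v(g).
\end{equation}
It follows that $y_i-y_j$ is a section of $\oo(-\tau'G)$ on $(T_i\cap T_j)\setminus E$. Thus the $y_i$ glue to a section of $K/\oo(-\tau'G)$ over $T\setminus E$.

The constant sheaf $K$ is flasque. So for an invertible subsheaf $\cI\subset K$ and a non-empty open set $U\subset T$, we have $H^1(U,\cI)=H^0(U,K/\cI)/K$. Let $\xi\in H^1(T\setminus E,\oo(-\tau'G))$ be the class of the section above. We claim that its boundary in $H^2_E(T,\oo(-\tau'G))$ has non-zero image in $H^2_E(T,\oo(-\tau G))$.

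Suppose not. Then the image of $\xi$ in $H^1(T\setminus E,\oo(-\tau G))$ extends to $T$. Hence the section of $K/\oo(-\tau G)$ given by the $y_i$ extends to $T$. Represent the extension by elements $a_\alpha\in K$ on an open covering $\{U_\alpha\}$ of $T$, and put
$$b_\alpha=\frac{(\zeta-a_\alpha)^q}{g^a}\in K.$$
By (\ref{approx}), $b_\alpha$ is regular on $U_\alpha\setminus E$. Moreover,
$$b_\alpha-b_\beta=(a_\beta-a_\alpha)^q/g^a$$
is regular on all of $U_\alpha\cap U_\beta$. Since $R$ is regular, $H^1(T,\oo_T)=0$ by \cite[Corollary 1.4]{iy}. So there is $b\in K$ such that each $b-b_\alpha$ is regular on $U_\alpha$. Then $b\in H^0(T\setminus E,\oo_T)=R$, and therefore $b_\alpha$ is regular on all of $U_\alpha$.

Now let $v_0$ be the monomial valuation of $R$ with $v_0(w)=p$ and $v_0(y_i)=1$ for $i<r$. Its center on $T$ lies in some $U_\alpha$, so $v_0(b_\alpha)\geq0$. As $v_0(g)=pr$, this gives $v_0(\zeta-a_\alpha)\geq\tau pr>1$, that is,
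$$v_0(w-a_\alpha^p)>p.$$
Consequently the residue of $w/y_1^p$ is a $p$-th power in the residue field of $v_0$. But this field is purely transcendental over $R/\n$, generated by the algebraically independent residues of $w/y_1^p,\ y_2/y_1,\ldots,y_{r-1}/y_1$. This is a contradiction.
\end{proof}

Next we construct the resolutions that we need. Let $(T,B)$ be an snc pair. We call an effective divisor $H$ {\it transversal} to $B$ if, at each closed point of $H$, a local equation $u$ of $H$ has $du\neq0$ in the fiber of $\Omega^1_T(\log B)$. Equivalently, $H$ is smooth, has no component in common with $B$, and $B+H$ has simple normal crossings. A vector field is {\it tangent} to $B$ if it is a section of the dual of $\Omega_T^1(\log B)$.

Recall that a toroidal embedding without self-intersection has a projective toroidal resolution $\mu$, and that $R\mu_*\oo=\oo$ (\cite[Chapter I, \S3 and Chapter II, \S2]{kkms}). Under a toroidal modification, the sheaf of logarithmic differentials pulls back to the sheaf of logarithmic differentials. Hence such modifications preserve transversality of divisors and tangency of vector fields.

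\begin{lem}\label{strata}
Let $(T,B)$ be an snc pair and let $D_1,D_2$ be effective divisors supported on $B$. There is a composite $\rho:T'\to T$ of blow-ups of codimension two strata such that the ideal $(\oo_T(-D_1)+\oo_T(-D_2))\oo_{T'}$ is invertible. For every $\QQ$-divisor $D$ supported on $B$, the natural map
$$\oo_T(D)\to R\rho_*\oo_{T'}(\rho^*D)$$
is an isomorphism.
\end{lem}

\begin{proof}
The first assertion is the principalization of monomial ideals in \cite{gow}. For the second, it suffices to treat a single blow-up, with exceptional divisor $\Gamma$. Then $\lfloor\rho^*D\rfloor=\rho^*\lfloor D\rfloor+\epsilon\Gamma$ with $\epsilon\in\{0,1\}$, and $R\rho_*\oo_{T'}(\epsilon\Gamma)=\oo_T$.
\end{proof}

From now on, let $P=\spec k[y_1,\ldots,y_{N-1},w]$ and let $\m$ be the ideal of its origin. Put $y_N=0$ and
$$g_i=w-y_i^p,\qquad g=\prod_{i=1}^Ng_i,\qquad h=\sum_{i=1}^{N-1}c_iy_i^M,\qquad\delta=\sum_{i=1}^{N-1}y_i\frac{\partial}{\partial y_i}.$$
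Note that $\delta g_i=0$ and $\delta h=Mh$.

\begin{lem}\label{model}
There are an snc pair $(T,B)$ and a projective birational morphism $\pi:T\to P$, independent of $M$, with the following properties.
\begin{enumerate}
\item[(i)] The divisor $G=\dv_Tg$ is supported on $B$, and every $(g_i,g_j)\oo_T$ is invertible.
\item[(ii)] We have $(y_1,\ldots,y_{N-1})\oo_T=\oo_T(-L)$ and $\m\oo_T=\oo_T(-E)$ for divisors $E\leq L$ supported on $B$.
\item[(iii)] The vector field $\delta$ is regular on $T$ and tangent to $B$.
\item[(iv)] For every $M$ prime to $p$, we have $\dv_Th=ML+H$ with $H$ transversal to $B$.
\end{enumerate}
\end{lem}

\begin{proof}
We first modify the space of the $y_i$. Consider the hyperplanes $y_i=y_j$ $(1\leq i<j\leq N)$ in $\PP^{N-2}$, and call their intersections, including $\PP^{N-2}$ itself, flats. Let $W\to\PP^{N-2}$ be obtained by blowing up the strict transforms of the proper flats in order of increasing dimension. Then $W$ is smooth, and the reduced inverse image of the hyperplanes has simple normal crossings \cite{dp}.

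The restriction of $h$ to a flat is a diagonal form of degree $M$ whose coefficients are non-empty partial sums of the $c_i$. So the hypersurface $h=0$ meets every flat transversally. Take a point of this hypersurface, and let $c$ be the codimension of the smallest flat through it. Near this point, the dehomogenized equations of the flat and of the hypersurface define a smooth morphism to $\AA^c\times\AA^1$. Moreover, $W$ and its boundary are pulled back from a modification of $\AA^c$. Hence the inverse image of $h=0$ is transversal to the boundary of $W$.

Let $S$ be the total space of the pull-back of $\oo(-1)$ to $W$. Let $B_S$ be the sum of the zero section and the inverse image of the boundary of $W$. Then $S\to\AA^{N-1}$ is projective and birational, the ideal $(y_1,\ldots,y_{N-1})\oo_S$ defines the zero section, and each $\dv_S(y_i-y_j)$ is supported on $B_S$. The field $\delta$ is the Euler field of the line bundle $S\to W$, so it is tangent to $B_S$. The strict transform of $h=0$ is transversal to $B_S$.

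We now separate the divisors $g_i=0$. On $Q=S\times\spec k[w]$, put
$$B_i=(B_S\times\AA^1)+\dv g_i\qquad(1\leq i\leq N).$$
Each $(Q,B_i)$ is an snc pair, $\delta$ is tangent to $B_i$, and the strict transform of $h=0$ is transversal to $B_i$. For a non-empty subset $I\subset\{1,\ldots,N\}$, let $J_I=(g_j\mid j\in I)\oo_Q$. If $i\in I$, then $J_I$ is generated by $g_i$ and the $(y_i-y_j)^p$ with $j\in I$. So it is a monomial ideal with respect to $B_i$, and the normalized blow-up $Q_i$ of $\prod_{I\ni i}J_I$ is a toroidal modification of $(Q,B_i)$.

Let $T_0$ be the normalized blow-up of the product of all the $J_I$, and let $B_0\subset T_0$ be the reduced inverse image of $\bigcup_iB_i$. Each $g_i/g_j$ defines a morphism $Q_i\to\PP^1$. Let $Q_i^\circ\subset Q_i$ be the open set on which $g_i/g_j$ is finite for all $j$. On $Q_i^\circ$, the ideals $J_I$ and $J_{I\cup\{i\}}$ generate the same ideal, so all $J_I$ become invertible. Thus $T_0\to Q_i$ is an isomorphism over $Q_i^\circ$. The resulting open subsets $Q_i^\circ$ cover $T_0$, because the $g_j$ are locally totally ordered by divisibility on $T_0$.

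On $Q_i^\circ$, the function $g_j$ generates the pull-back of the monomial ideal $J_{\{i,j\}}$, so its zeros lie over $B_i$. Therefore $B_0\cap Q_i^\circ$ is exactly the reduced inverse image of $B_i$. This shows that $(T_0,B_0)$ is a toroidal embedding without self-intersection.

Take a projective toroidal resolution of $(T_0,B_0)$. Then apply Lemma \ref{strata} to the divisors of $(y_1,\ldots,y_{N-1})$ and of $w=g_N$. The resulting pair $(T,B)$ satisfies (i) and (ii). Over $Q_i^\circ$, the sheaf $\Omega^1_T(\log B)$ is the pull-back of $\Omega^1_Q(\log B_i)$, which gives (iii) and (iv).
\end{proof}

We keep the notation of Lemma \ref{model}. Applying Lemma \ref{class} along subspaces of all codimensions $r\geq 3$ gives classes in all the required degrees.

\begin{lem}\label{degrees}
Let $3\leq r\leq N$ and $i=N-r+2$. Put $t'=1-\frac1{p(r-1)}$, and let $t$ be a rational number with $t'<t<1-\frac1{pr}$. Then the natural map
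$$H^i_E(T,\oo(t'G))\to H^i_E(T,\oo(tG))$$
is not zero.
\end{lem}

\begin{proof}
Let $\eta$ be the generic point of the subspace $w=y_1=\cdots=y_{r-1}=0$ of $P$. The functions $g_r,\ldots,g_{N-1}$ are units at $\eta$. So Lemma \ref{class} applies to $R=\oo_{P,\eta}$, with $\tau=1-t$ and $\tau'=1-t'$. Multiplication by $g$ identifies the inclusion $\oo(t'G)\subset\oo(tG)$ with the inclusion $\oo(-\tau'G)\subset\oo(-\tau G)$. By (A), the map of coherent sheaves
$$R^{r-2}\pi_*\,\omega_T(-\lfloor tG\rfloor)\to R^{r-2}\pi_*\,\omega_T(-\lfloor t'G\rfloor)$$
is therefore non-zero at $\eta$. Its image has closed support, so the map is also non-zero at the origin. Now apply (A) at the origin.
\end{proof}

\vskip.3truecm
\noindent
[{\it Proof of Theorem \ref{main}}]

\noindent
{\it Step 1. The singular locus.}
Let $M\geq2$ be prime to $p$. Since $\partial g/\partial y_i=0$, the partial derivatives of $z^\ell-g-h$ with respect to $z$ and $y_i$ are $\ell z^{\ell-1}$ and $-Mc_iy_i^{M-1}$. So a singular point of $Y$ has $z=y_1=\cdots=y_{N-1}=0$, and then the equation gives $w^N=0$. Thus the origin is the only singular point. The same computation shows that $g+h$ is square-free, so $Y$ is irreducible by Eisenstein's criterion. Hence $Y$ is a normal CM variety.

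\vskip.2truecm
\noindent
{\it Step 2. The choice of $M$.}
For $3\leq r\leq N$, the open interval
$$\left(1-\frac1{p(r-1)},\ 1-\frac1{pr}\right)$$
has length $1/(pr(r-1))>n/\ell$. So it contains at least $n$ numbers $t\in\frac1\ell\mathbb Z$. Call such a pair $(r,t)$ {\it admissible}, and define $i$ and $t'$ as in Lemma \ref{degrees}.

Since $E$ is a Cartier divisor, every invertible sheaf $\cL$ on $T$ satisfies
$$H^i_E(T,\cL)=\varinjlim_mH^{i-1}(T,\cL(mE)/\cL).$$
By Lemma \ref{degrees}, for each admissible pair there are $m\geq1$ and a class
$$\xi\in H^{i-1}\bigl(T,\oo(t'G+mE)/\oo(t'G)\bigr)$$
whose image in $H^i_E(T,\oo(tG))$ is not zero. These choices do not involve $M$, and there are finitely many admissible pairs. We take any $M$ prime to $p$ such that
\begin{equation}\label{large}
M(t-t')\geq m\quad\mbox{for all admissible pairs.}
\end{equation}

Apply Lemma \ref{strata} to the pair $(T,B+H)$ and the divisors of $g$ and $h$. We obtain $\rho:T'\to T$ and a divisor $F$ with $(g,h)\oo_{T'}=\oo_{T'}(-F)$. Let $B'$ be the reduced inverse image of $B+H$. We denote the pull-backs of $G$, $L$, $E$ to $T'$ by the same letters. The effective divisors
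$$G_1=G-F\quad\mbox{and}\quad H_1=\dv_{T'}h-F$$
have disjoint supports.

\vskip.2truecm
\noindent
{\it Step 3. The classes survive the perturbation.}
We show that, for every admissible pair,
\begin{equation}\label{survive}
H^i_E(T',\oo(tF))\neq0.
\end{equation}
Pull $\xi$ back to a class $\xi'\in H^{i-1}(T',\oo(t'G+mE)/\oo(t'G))$. Its image in $H^i_E(T',\oo(tG))$ is not zero, by Lemma \ref{strata}. On $T'$, define
$$\Theta=\max\{0,\ \lfloor t'G\rfloor+mE-\lfloor tG\rfloor\},$$
where the maximum is taken coefficient by coefficient. Then $0\leq\Theta\leq mE$.

Let $v$ be a component of $\Theta$. The integer $\lfloor t'v(g)\rfloor+mv(E)$ exceeds $\lfloor tv(g)\rfloor$, so it exceeds $tv(g)$. Hence $(t-t')v(g)<mv(E)$. By (\ref{large}) and Lemma \ref{model},
$$v(g)<Mv(E)\leq Mv(L)\leq v(h).$$
So $v$ is a component of $H_1$. It follows that $\Theta$ is disjoint from $G_1$, which means that $F=G$ on a neighborhood of $\Theta$. We therefore have natural maps
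$$\frac{\oo(t'G+mE)}{\oo(t'G)}\longrightarrow\frac{\oo(tG+\Theta)}{\oo(tG)}\stackrel{\sim}{\longleftarrow}\frac{\oo(tF+\Theta)}{\oo(tF)},$$
the second of which is an isomorphism. They are compatible with the boundary maps to cohomology with supports in $E$. So the non-zero image of $\xi'$ in $H^i_E(T',\oo(tG))$ comes from $H^i_E(T',\oo(tF))$. This proves (\ref{survive}).

\vskip.2truecm
\noindent
{\it Step 4. A resolution of $Y$.}
Write $\dv_{T'}(g+h)=F+\Sigma$. The effective divisor $\Sigma$ is disjoint from $G_1$ and $H_1$. So near $\Sigma$ the function $u=h/g$ is a unit, and $u+1$ is an equation of $\Sigma$.

The field $\delta$ is tangent to $B+H$, by Lemma \ref{model}(iii) and the equality $\delta h=Mh$. Hence it is tangent to $B'$. Since
$$\delta(u+1)=Mu$$
is a unit near $\Sigma$, the divisor $\Sigma$ is transversal to $B'$.

Let $\nu:X_0\to T'$ be the normalization of $T'$ in the function field of $Y$. It is the cyclic cover obtained by taking an $\ell$-th root of $g+h$. As $p\nmid\ell$, we have (\cite[\S3]{ev})
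$$\nu_*\oo_{X_0}=\bigoplus_{j=0}^{\ell-1}\oo_{T'}\bigl(\tfrac j\ell(F+\Sigma)\bigr)z^j=\bigoplus_{j=0}^{\ell-1}\oo_{T'}\bigl(\tfrac j\ell F\bigr)z^j.$$
The cover is tame, and it is \'etale outside the simple normal crossing divisor $B'+\Sigma$. So $X_0$ is \'etale locally a simplicial toric variety, and distinct local branches of its boundary lie over distinct components of $B'+\Sigma$. Thus $X_0$ is a toroidal embedding without self-intersection.

Let $\mu:X\to X_0$ be a projective toroidal resolution. The induced morphism $\varphi:X\to Y$ is a resolution of $Y$. The origin of $Y$ is the only point over the origin of $P$, and $R\mu_*\oo_X=\oo_{X_0}$. Therefore
$$H^i_{\varphi^{-1}(0)}(X,\oo_X)\simeq\bigoplus_{j=0}^{\ell-1}H^i_E\bigl(T',\oo(\tfrac j\ell F)\bigr).$$
As $r$ runs from $3$ to $N$, the degree $i=N-r+2$ runs from $N-1$ to $2$. By (\ref{survive}), we obtain
\begin{equation}\label{local}
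\dim_kH^i_{\varphi^{-1}(0)}(X,\oo_X)\geq n\quad\mbox{for all }\ 2\leq i\leq N-1.
\end{equation}

\vskip.2truecm
\noindent
{\it Step 5. The higher direct images.}
By (B), the sheaves $R^i\varphi_*\oo_X$ and $R^i\varphi_*\omega_X$ are supported at the origin for $i>0$. So (A) and (\ref{local}) give $\dim_kR^j\varphi_*\omega_X\geq n$ for $1\leq j\leq N-2$.

Next, take local cohomology at the origin of the triangle
$$\oo_Y\to R\varphi_*\oo_X\to\tau_{\geq1}R\varphi_*\oo_X\to.$$
For $i\geq1$ we get an exact sequence
$$H^i_{\{0\}}(Y,\oo_Y)\to H^i_{\varphi^{-1}(0)}(X,\oo_X)\to(R^i\varphi_*\oo_X)_0.$$
The first term vanishes for $i<N$, because $Y$ is CM. Hence $\dim_kR^i\varphi_*\oo_X\geq n$ for $2\leq i\leq N-1$. By (B), both bounds hold for every resolution of $Y$.
\qed

\vskip.3truecm
\noindent
[{\it Proof of Corollary \ref{higher}}]

\noindent
Pulling back $N$-forms gives a map $\psi^*\omega_X\to\omega_{X'}$, since $X'$ is normal. Compose it with the natural map $\omega_{X'}\to\psi^!\omega_X$, apply the trace of $\psi$, and tensor with $\omega_X^{-1}$. This gives a map $R\psi_*\oo_{X'}\to\oo_X$. Its composite with $\oo_X\to R\psi_*\oo_{X'}$ is the identity on a dense open set, hence everywhere. So $R^i\varphi_*\oo_X$ is a direct summand of $R^i(\varphi\circ\psi)_*\oo_{X'}$.
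\qed

\vskip.3truecm
\noindent
[{\it Proof of Corollary \ref{rees}}]

\noindent
Let $(R,\n)$ be the local ring of $Y$ at $0$. Put $X=\proj\R(I)$, and let $E$ be its closed fiber. This blow-up extends to a resolution of a neighborhood of $0$. So $H^2_E(X,\oo_X)\neq0$, by Theorem \ref{main}, (A) and (B).

Let $\M$ be the homogeneous maximal ideal of $\R(I)$. In the Sancho de Salas sequence \cite{sds}
$$H^2_\n(R)\to H^2_E(X,\oo_X)\to H^3_\M(\R(I))_0,$$
the first term is zero. Hence $\depth\R(I)\leq3$.

By \cite[Proposition 3.6, Theorem 3.10]{hm}, we have $\depth G(I)\leq\depth\R(I)$, and $\depth\R(I)=\depth G(I)+1$ whenever $\depth G(I)<\depth R$. Since $\depth R=N\geq4$, it follows that $\depth G(I)\leq2$.
\qed

\section{Non-vanishing over a smooth point}
\noindent
In this section $k$ has arbitrary characteristic. Cutkosky \cite[Section 3]{cut} contracts an elliptic curve on a blow-up of $\AA^3$ to a non-CM point, and Ma applies Brodmann's Macaulayfication to the result. We contract a Calabi-Yau hypersurface instead, and remove the non-CM point by an explicit flip. This changes only the fiber over the origin, and all the cohomology can be computed.

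\begin{lem}\label{flip}
Let $2\leq i\leq N-1$. There are a normal CM variety $X$ and a projective birational morphism $\varphi:X\to\AA^N$, which is an isomorphism over $\AA^N\setminus\{0\}$, such that $R^i\varphi_*\oo_X$ has length one and $R^j\varphi_*\oo_X=0$ for $j\neq0,i$.
\end{lem}

\begin{proof}
Put $e=i+1$, so that $3\leq e\leq N$. Let $x=(x_1,\ldots,x_e)$ and $x'=(x'_1,\ldots,x'_{N-e})$ be variables of degree $1$, and let $t$ be a variable of degree $-1$. The blow-up of $\AA^N$ at the origin is
$$A=\bigl(\spec k[x,x',t]\setminus\{x=x'=0\}\bigr)/\GG_m,$$
and its exceptional divisor is $t=0$.

Take general forms $f,s\in k[x]$ of degrees $e$ and $e+1$. Let $C\subset A$ be the smooth connected subvariety $f=x'=t=0$. Let $X^+\to A$ be the blow-up of the smooth center $C\cap\{s=0\}$. Denote its exceptional divisor by $\Gamma$ and the strict transform of $C$ by $C^+$.

Put $\cL=\oo_A(e+1)\otimes\oo_{X^+}(-\Gamma)$. It is generated by the elements of degree $e+1$ of the ideal $(s,f,x',t)$, and the section $s$ does not vanish on $C^+$. Outside $C^+$, the sheaf $\cL\otimes\oo_A(-1)$ is generated by the elements of degree $e$ of $(f,x',t)$. Moreover, $\cL$ is ample over $A$, and $\oo_A(1)$ is ample over $\AA^N$. So a complete curve has degree zero for $\cL$ if and only if it lies in $C^+$.

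Hence $\cL$ defines a birational morphism $\psi^+:X^+\to Z$ to a normal variety projective over $\AA^N$. It contracts $C^+$ to a point $o$ and is an isomorphism elsewhere. The locus $s\neq0$ is an affine neighborhood $U$ of $o$.

The inverse image $U^+\subset X^+$ of $U$ is the chart on which $s$ generates the ideal of the center. Put $u=f/s$, $v_0=t/s$ and $v_j=x'_j/s$, and define
$$Q=k[x,u,v_0,\ldots,v_{N-e}],\qquad S=Q/(f-su).$$
These rings are graded by
$$\deg x_j=1,\qquad\deg u=-1,\qquad\deg v_0=-e-2,\qquad\deg v_j=-e\quad(j\geq1),$$
and we have
$$U^+=(\spec S\setminus\{x=0\})/\GG_m.$$
The hypersurface $\spec S$ is smooth outside the locus $x=0$, which has codimension $e-1\geq2$. So $S$ is normal and $U=\spec S_0$.

Now consider the other quotient
$$U^-=(\spec S\setminus\{u=v=0\})/\GG_m=\proj\bigoplus_{a\geq0}S_{-a}.$$
Every non-constant monomial of degree zero involves both a variable of positive degree and a variable of negative degree. So $U^-\to U$ is an isomorphism over $U\setminus\{o\}$. Replacing $U$ by $U^-$ in $Z$, we obtain $\psi^-:X\to Z$. A relatively ample Cartier divisor on $U^-$ extends to a Cartier divisor on $X$, because $Z\setminus\{o\}$ is smooth. Thus $\psi^-$ is projective.

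The variety $U^-$ is covered by the spectra of the normal rings $S[\lambda^{-1}]_0$, where $\lambda$ is $u$ or one of the $v_j$. Such a ring is the degree zero part of the CM ring $S/(\lambda-1)$ for its grading by $\mathbb Z/(\deg\lambda)$. So it is a direct summand of a CM ring which is finite over it, and it is CM. Therefore $X$ is normal and CM.

It remains to compute the cohomology. For $j\geq1$ we have
$$H^j(U^+,\oo)=H^{j+1}_{(x)}(S)_0,\qquad H^j(U^-,\oo)=H^{j+1}_{(u,v)}(S)_0.$$
We use the exact sequence $0\to Q(-e)\to Q\to S\to0$. The local cohomology of $Q$ with respect to $(u,v)$ lies in positive degrees. Hence $R\psi^-_*\oo_X=\oo_Z$.

With respect to $(x)$, the only non-zero local cohomology module of $Q$ is $H^e_{(x)}(Q)$. It lies in degrees $\leq-e$, and its part of degree $-e$ is one-dimensional. Hence $H^{e-1}_{(x)}(S)_0=k$, and $H^j_{(x)}(S)_0=0$ for $j\neq e-1$. This says that $R^{i-1}\psi^+_*\oo_{X^+}$ has length one, and that the other higher direct images under $\psi^+$ vanish.

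Finally, $H^j(X^+,\oo_{X^+})=0$ for $j>0$, since $X^+$ is obtained from $\AA^N$ by blowing up smooth centers. The Leray spectral sequence for $\psi^+$ then gives $H^i(Z,\oo_Z)=k$, and $H^j(Z,\oo_Z)=0$ for $j\neq0,i$. As $R\psi^-_*\oo_X=\oo_Z$, the same holds for $X$.
\end{proof}

\noindent
[{\it Proof of Theorem \ref{regular}}]

\noindent
The morphism in Lemma \ref{flip} is the blow-up of an ideal which is invertible outside the origin. After dividing by the greatest common divisor of its elements, we may take this ideal to be primary to the origin.

Let $\sigma:Y_1\to Y$ be the blow-up of $0$. Choose $n_2+\cdots+n_{N-1}$ distinct closed points of $\sigma^{-1}(0)$, and assign the degree $i$ to $n_i$ of them. At each of these points, use \'etale coordinates to pull back the ideal given by Lemma \ref{flip} for the assigned degree. Let $\psi:X\to Y_1$ be the blow-up of the resulting ideal sheaf, whose zero set is finite.

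Then $X$ is normal and CM. By flat base change, for $i\geq1$ the sheaf $R^i\psi_*\oo_X$ is the direct sum of the residue fields of the points of degree $i$. These sheaves and $\oo_{Y_1}$ have no higher direct images under $\sigma$. So $\varphi=\sigma\circ\psi$ satisfies $R^i\varphi_*\oo_X=\sigma_*R^i\psi_*\oo_X$, which is the required sheaf.
\qed

\begin{rem}
In characteristic zero, the varieties $X$ constructed above are log canonical. Indeed, blowing up the locus $x=0$ resolves $\spec S$, with a single smooth exceptional divisor of discrepancy $-1$. The group $\GG_m$ acts on $\spec S\setminus\{u=v=0\}$ with finite stabilizers and freely in codimension one, so the quotient is log canonical too. One cannot replace log canonical by log terminal unless all $n_i$ are zero, since log terminal singularities are rational in characteristic zero.
\end{rem}

\end{document}
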